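# Semialgebraic Range Stabbing in the Plane by Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Cheng, and Zheng (SoCG 2024) proved that $n$ planar semialgebraic ranges of constant complexity can be preprocessed in $O(n^{3/2+\varepsilon})$ time and space so that the ranges containing a query point can be counted in $O(n^{1/4+\varepsilon})$ time. We give a simpler proof. Their partition theorem for pseudo-lines, and the machinery behind it, is replaced by a sort on two keys: bucket the curves by how many test points lie above them, then order each bucket by left endpoint. Their use of cuttings is replaced by a random sample and a binary search. One argument covers counting, semigroup, and reporting queries, with no general position assumption. It also yields their bounds for ray shooting amid algebraic arcs.

## 1 Introduction

Polynomial partitioning [15, 16] has extended much of geometric searching from linear to algebraic objects. In the plane, it lets us cut $n$ algebraic arcs into about $n^{3/2}$ pieces that pairwise meet at most once [1, 20]. Chan, Cheng, and Zheng [9] showed how to exploit such pieces when the queries are not known in advance. This paper shows that elementary tools suffice for that step.

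Throughout, $O^*(\cdot)$ hides a factor $n^\varepsilon$ for an arbitrarily small constant $\varepsilon>0$. Here $n$ is always the size of the whole input, even in statements about a subproblem.

### 1.1 Problems studied and related results

**Semialgebraic range stabbing.** The input is a family of $n$ semialgebraic sets of constant complexity in $\mathbb R^2$. A query asks for the number of sets containing a given point, the sum of their weights in a commutative semigroup, or their list. The main theorem of [9] achieves $O^*(n^{3/2})$ preprocessing and $O^*(n^{1/4})$ query time, with exponents independent of the degree.

The proof in [9] uses lens cutting and an optimal-size cutting to reach subproblems on about $\sqrt n$ pseudo-segments. It solves these with a partition theorem for pseudo-lines, which combines:

- Matoušek's partition theorem [19], itself based on cuttings and iterative reweighting;
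- the duality algorithm of Agarwal and Sharir [4];
- Chan's algorithm for equivalence classes of pseudo-lines [8];
- a test-set argument.

Queries search the envelopes of the parts, and reporting requires a separate recursion.

We know of no other proof. The offline algorithm of Agarwal, Ezra, and Sharir [2] also uses duality and cuttings. Spanning trees of low crossing number [11] give the required query time for pseudo-lines but, as noted in [9], not the preprocessing time. Recent papers treat low-crossing partitions for general curves [21] and better lens cutting for circles and parabolas [10].

**Ray shooting amid algebraic arcs.** Here a query asks for the first input arc hit by a ray. The same two bounds are obtained in [9].

### 1.2 New results

**Semialgebraic range stabbing.** We give a new proof of the following theorem.

**Theorem 1** (Chan, Cheng, and Zheng [9]). *For $n$ semialgebraic ranges of constant complexity in $\mathbb R^2$, one can build in $O^*(n^{3/2})$ expected time a structure of size $O^*(n^{3/2})$ that answers counting and semigroup stabbing queries in $O^*(n^{1/4})$ worst-case time. Reporting takes additional time linear in the output.*

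The preprocessing is randomized, as it is in [9] through the use of [1]. The proof is simpler for three reasons.

1. Sorting on two keys gives a partition of the pseudo-lines that is good for an *average* test point. The analysis only counts swaps in a list.
2. An average bound suffices, because different queries can use different partitions. This removes the reweighting.
3. After some extra random cuts, each piece crosses few others, so the pieces spanning a slab form a nearly sorted list. Sublists remain nearly sorted, so ranges with two bounding arcs need no separate analysis.

The only result we import from beyond the textbooks is polynomial partitioning, on which [9] also rests. We include a short proof of lens cutting.

**Ray shooting amid algebraic arcs.** Section 3 derives the ray shooting bounds from the same structure. The remaining result of [9], on counting intersections with a curved query arc, is independent of Theorem 1 and is not revisited.

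**Borrowed ideas.** The list in the proof of Lemma 6 is a combinatorial form of pseudo-line duality [4, 14], used here only in the analysis. Property (2) in that proof is essentially the ABA-freeness of Keszegh and Pálvölgyi [17]. The buckets are inspired by Matoušek's construction of cuttings from levels [18]. Lemma 7 is the four-corner test-set argument of [9], which follows [19], with sampling [12] in place of a cutting. The proof of lens cutting is that of Sharir and Zahl [20] and Aronov and Sharir [5], phrased through cylindrical decomposition. Its degenerate case is treated in the spirit of [13].

## 2 Semialgebraic Range Stabbing

### 2.1 Preliminaries

We use the real RAM in which operations on semialgebraic sets of constant complexity take constant time. Besides segment trees [7], we need two known results.

**Theorem 2** (Cylindrical decomposition; see [6]). *A semialgebraic set of constant complexity in $\mathbb R^e$, $e\le3$, is a union of cells of a cylindrical decomposition of constant complexity, computable in constant time.*

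*Such a decomposition of $\mathbb R$ consists of points and open intervals. For $e>1$, it starts from a decomposition of $\mathbb R^{e-1}$ and divides the cylinder over each cell $\Delta$ into the graphs of continuous functions $\xi_1<\dots<\xi_t$ and the bands between, above, and below them. Cells are connected, and the $\xi_i$ are analytic when $\Delta$ is open.*

**Theorem 3** (Polynomial partitioning [15, 1]). *Given $n$ semialgebraic curves of constant complexity in $\mathbb R^3$ and $D\ge1$, there is a nonzero polynomial $P$ of degree at most $D$ such that the complement of its zero set $Z(P)$ has $O(D^3)$ components, each meeting $O(n/D^2)$ curves. For constant $D$, the polynomial and the list of curves meeting each component can be computed in $O(n)$ expected time.*

In Section 2.4 we deduce the following.

**Lemma 4** (Lens cutting). *Consider the graphs of $n$ analytic semialgebraic functions of constant complexity on open intervals. In $O^*(n^{3/2})$ expected time they can be cut at $O^*(n^{3/2})$ points, so that any two of the resulting open pieces coincide over their common domain or meet at most once.*

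We also use a union bound. Fix $n^{O(1)}$ subsets of an $m$-element set, and draw $\lceil cs\ln n\rceil$ elements independently at random. A subset larger than $m/s$ is missed with probability at most $n^{-c}$. So for a large constant $c$, with probability at least $1/2$, *every missed subset has size at most $m/s$*. We call such a draw an *$s$-sample*.

### 2.2 Counting pseudo-lines below a query point

Let $\Gamma$ be a set of $m\le n$ *pseudo-lines* in a slab $[a,b]\times\mathbb R$, where $a=b$ is allowed. These are continuous functions on $[a,b]$, any two of which coincide or meet at most once. Coinciding functions remain distinct elements. By continuity,

$$\text{if }\gamma\le\gamma'\text{ at two abscissae, then }\gamma\le\gamma'\text{ between them.}\tag{1}$$

A *lower set at $x$* is a set $\{\gamma:\gamma(x)\le y\}$ or $\{\gamma:\gamma(x)<y\}$, where $y=\pm\infty$ is allowed. It is specified by $x$, $y$, and the type of inequality. Our structures answer queries with *canonical subsets*, which are listed during preprocessing.

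**Theorem 5.** *In $O^*(m)$ expected time one can build a structure with canonical subsets of total size $O^*(m)$ that expresses any lower set, in $O^*(\sqrt m)$ time, as a disjoint union of canonical subsets $C$ with $\sum\sqrt{|C|}=O^*(\sqrt m)$.*

The next lemma is the heart of the proof. A set $A$ *splits* a set $G$ if $G$ has elements both inside and outside $A$.

**Lemma 6** (Sorting on two keys). *Let $r,g$ be positive integers with $m\le r^2g$. Take $N\ge1$ lower sets, called tests, with repetitions allowed. Let $h(\gamma)$ be the number of tests containing $\gamma$.*

*Put $\gamma$ in bucket $\lfloor r\,h(\gamma)/N\rfloor$, sort each bucket by $\gamma(a)$, and chop it into consecutive groups of size $g$, the last possibly shorter. Then there are at most $11rN$ pairs $(A,G)$ in which the test $A$ splits the group $G$.*

*Proof.* There are at most $r^2$ full groups and $r+1$ short ones, so at most $3r^2$ in all. Repeating every test $r$ times changes neither the groups nor the claim, so assume that $w=N/r$ is an integer. Number the pseudo-lines $\gamma_1,\dots,\gamma_m$ by height at $a$, consistently with the order in each bucket.

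If $A$ and $B$ are lower sets at $x$ and $x'$ respectively, with $x\le x'$, then

$$\text{every element of }A\setminus B\text{ precedes every element of }B\setminus A.\tag{2}$$

Indeed, for $\gamma\in A\setminus B$ and $\gamma'\in B\setminus A$ we have $\gamma(x)<\gamma'(x)$ and $\gamma'(x')<\gamma(x')$. So $\gamma'(a)\le\gamma(a)$ would contradict (1).

Put the tests in a list, sorted by abscissa. For $i=1,\dots,m$, step $i$ brings the tests containing $\gamma_i$ to the front, by repeatedly swapping such a test with an immediate predecessor that does not contain $\gamma_i$. At the end of step $i$,

$$\gamma_i\in A\iff\text{the position of }A\text{ is at most }h(\gamma_i).\tag{3}$$

Suppose $A$ starts ahead of $B$. Then $B$ can overtake $A$ only at a step with $\gamma_i\in B\setminus A$, and by (2), $A$ never overtakes $B$ afterwards. Thus each pair is swapped at most once. Altogether the tests make fewer than $N^2$ *moves*, each by one position.

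Let $W_j=\{jw+1,\dots,(j+1)w\}$. The *lifetime* of a group runs from the end of the step of its first member to the end of the step of its last. Groups in the same bucket have disjoint lifetimes.

Suppose $A$ splits a group $G$ of bucket $j$. Members of $G$ satisfy $jw\le h(\gamma)<(j+1)w$. By (3), the position of $A$ is at most $(j+1)w$ at one moment of the lifetime of $G$, and greater than $jw$ at another. So $A$ visits $W_j$ during this lifetime. There are two cases.

- *$A$ is in $W_{j-1}\cup W_j\cup W_{j+1}$ when the lifetime begins.* This holds for at most $3w$ tests per group, giving at most $3r^2\cdot3w=9rN$ pairs.
- *$A$ is elsewhere.* To reach $W_j$, it makes at least $w$ moves ending in $W_{j-1}\cup W_{j+1}$ during the lifetime. Charge the pair to these moves. A move ending in $W_l$ is charged at most once from each of the buckets $l\pm1$. This gives at most $2N^2/w=2rN$ pairs. ∎

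Next we approximate all queries by a few tests.

**Lemma 7** (Tests). *In $m(r\log n)^{O(1)}$ expected time one can find $(r\log n)^{O(1)}$ quadruples $(A_1,A_2,B_1,B_2)$ of lower sets such that:*

1. *each quadruple has a gap $(B_1\cup B_2)\setminus(A_1\cap A_2)$ of size at most $m/r$;*
2. *for any lower set $Q$, a quadruple with $A_1\cap A_2\subseteq Q\subseteq B_1\cup B_2$ can be found in $(r\log n)^{O(1)}$ time.*

*Proof.* Draw an $r$-sample of $\Gamma$, and divide the slab at the abscissae of the isolated intersections among the sampled curves. Over each resulting interval $[x_1,x_2]$, sort the sample from bottom to top and add sentinels $\pm\infty$. For each consecutive pair $\alpha\le\beta$, form the quadruple

$$A_i=\{\gamma:\gamma(x_i)\le\alpha(x_i)\},\qquad B_i=\{\gamma:\gamma(x_i)<\beta(x_i)\}\qquad(i=1,2).$$

Every sampled curve is at most $\alpha$ or at least $\beta$ throughout $[x_1,x_2]$, so the sample misses the gap. Over all possible samples there are only $O(m^6)$ choices of $(x_1,x_2,\alpha,\beta)$. Hence the first property holds with probability at least $1/2$. We check it directly and resample if it fails.

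Given a lower set $Q$ at $x$, find an interval $[x_1,x_2]$ containing $x$. In its sorted sample, let $\alpha$ be the last curve in $Q$ (or $-\infty$), and let $\beta$ be the next one. By (1), a curve in $A_1\cap A_2$ has $\gamma(x)\le\alpha(x)$, so it is in $Q$. Likewise, a curve outside $B_1\cup B_2$ has $\gamma(x)\ge\beta(x)$, so it is not in $Q$. ∎

*Proof of Theorem 5.* Let $r=\lceil n^\delta\rceil$ for a small constant $\delta>0$. Let $H\ge0$ be the least integer with $m\le r^{2H}$, so that $H=O(1/\delta)$ and $r^H\le r\sqrt m$. We build a tree of height $H$ with $\Gamma$ at the root. A node of height $j$ holds a canonical subset of size at most $r^{2j}$.

At a node of height $j\ge1$, set $g=r^{2j-2}$ and compute the quadruples of Lemma 7 for the node's subset. Apply Lemma 6, using the four sets of every quadruple as tests. On average, the sets of a quadruple split at most $44r$ groups. So for at least half of the quadruples they split at most $88r$ groups. Assign this partition to those quadruples, and repeat with the remaining ones. After $O(\log n)$ rounds, every quadruple has a partition. The groups of all these partitions are the children of the node.

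Fix a quadruple and its partition. Label a group *inside* if it lies in $A_1\cap A_2$, *outside* if it avoids $B_1\cup B_2$, and *undecided* otherwise. An undecided group is either split by one of the four sets or contained in the gap. The gap has size at most $rg$, so it contains at most $r$ full groups and $r+1$ short ones. Thus $O(r)$ groups are undecided. We store the labels.

To answer a query $Q$, find its quadruple, output the inside groups, and recurse on the undecided ones. At a leaf, test the single pseudo-line directly.

Each pseudo-line belongs to $O(\log n)^H$ nodes and costs $(r\log n)^{O(1)}$ expected time at each. So preprocessing takes $O(mn^{O(\delta)})$ time and space.

A query visits $O(r)^{H-j}$ nodes of height $j$. At each it spends $(r\log n)^{O(1)}$ time and outputs at most $3r^2$ sets with $\sqrt{|C|}\le r^j$. The query time and $\sum\sqrt{|C|}$ are therefore both at most

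$$(r\log n)^{O(1)}\cdot O(r)^H=O(n^{O(\delta)}\sqrt m).$$

Taking $\delta$ small enough proves the theorem. ∎

Call a list $\gamma_1,\dots,\gamma_m$ of pseudo-lines *$k$-sorted* if $\gamma_j\le\gamma_l$ throughout the slab whenever $l\ge j+k$. Every sublist of a $k$-sorted list is $k$-sorted. Write $\|C\|=\sqrt{\min(|C|,k)}$.

**Corollary 8.** *If $\Gamma$ is given as a $k$-sorted list, then Theorem 5 holds with query time $O^*(\|\Gamma\|)$ and with the output guarantee $\sum\|C\|=O^*(\|\Gamma\|)$.*

*Proof.* Chop the list into blocks of $k$ and apply Theorem 5 to each. Build a balanced binary tree on the blocks, and make the union under each node a canonical subset.

For a lower set $Q$, binary search finds an index $j$ such that $\gamma_j\in Q$ (or $j=0$) and $\gamma_{j+1}\notin Q$ (or $j=m$). All curves with index at most $j-k$ are in $Q$, and none with index above $j+k$ is. The remaining indices meet at most three blocks, which we query. The blocks before them are covered by $O(\log n)$ tree nodes, each with $\|C\|\le\|\Gamma\|$. ∎

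### 2.3 Semialgebraic range stabbing counting and reporting

We prove a slightly more general statement. For a constant $d$, an *object* is a tuple $(f_1,\dots,f_d)$ of semialgebraic functions of constant complexity with a common domain in $\mathbb R$. A query $(x,y_1,\dots,y_d)$ *selects* the objects whose domain contains $x$ and that satisfy $f_i(x)\le y_i$ for all $i$. Any of the inequalities may be strict. Reversed inequalities are obtained by negating functions.

**Theorem 9.** *For $n$ objects, one can build in $O^*(n^{3/2})$ expected time a structure with canonical subsets of total size $O^*(n^{3/2})$ that expresses the selected objects, in $O^*(n^{1/4})$ time, as a disjoint union of canonical subsets.*

*Proof.* By Theorem 2, after splitting each object into $O(1)$ objects, we may assume that each domain is a point or an open interval on which the functions are analytic.

*Cutting the objects.* Draw a $\sqrt n$-sample of the objects. For each $i$, cut the domain of every object

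- at the points given by Lemma 4 for the $i$th functions, and
- at the isolated intersections of its $i$th function with the $i$th functions of the sampled objects.

Each cut point becomes a one-point piece. There are $O^*(n^{3/2})$ pieces.

For an object, an index $i$, and an interval $I$, consider the set of objects whose $i$th function has an isolated intersection with its $i$th function over $I$. There are $O(n^3)$ such sets. When $I$ is the domain of an open piece of the object, the sample misses the set. So with probability at least $1/2$, for every $i$, the $i$th function of every open piece is crossed by at most $\sqrt n$ others. Assume this for now.

*Slabs.* Store the pieces in a segment tree on their domains. Each piece is stored at $O(\log n)$ nodes and spans their slabs. A node holds at most one piece of each object. For any $x$, each object defined at $x$ appears exactly once among the $O(\log n)$ nodes whose slabs contain $x$.

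At a node, the $i$th functions are pseudo-lines, by Lemma 4 or because the slab is a single vertical line. If a slab has an open or infinite end, we place its wall symbolically just inside that end. Comparing two functions there takes constant time.

For each $i$, sort the $i$th functions at the node by height at the left wall, breaking ties at the right wall. We claim that this list is $k$-sorted for $k=\lceil2\sqrt n\rceil$.

Call $j<l$ *inverted* if $\gamma_j>\gamma_l$ at the right wall. Such a pair crosses in the slab. Every index strictly between $j$ and $l$ is then inverted with $j$ or with $l$. Since each curve has at most $\sqrt n$ crossings, $l-j<k$. A pair that is not inverted satisfies $\gamma_j\le\gamma_l$ throughout, by (1). This proves the claim.

A running maximum at the right wall checks $k$-sortedness in linear time. If any list fails, we resample. The expected number of trials is at most two.

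*Levels.* At each node, apply Corollary 8 to the first functions. For each resulting canonical subset, apply it to the second functions of that subset, and continue for $d$ levels. This is valid because sublists stay $k$-sorted. Each level multiplies the total size by $O^*(1)$, so preprocessing takes $O^*(n^{3/2})$ expected time and space.

A query visits the nodes whose slabs contain $x$ and imposes the $d$ inequalities one level at a time. Each level replaces a set $C$, in $O^*(\|C\|)$ time, by disjoint sets $C'$ with $\sum\|C'\|=O^*(\|C\|)$. Initially $\|C\|\le\sqrt k$, so the query takes $O^*(\sqrt k)=O^*(n^{1/4})$ time. ∎

*Proof of Theorem 1.* By Theorem 2, each range is a disjoint union of $O(1)$ cells of the form

$$\{x\in I,\ f^-(x)<y<f^+(x)\}\qquad\text{or}\qquad\{x\in I,\ f(x)\le y\le f(x)\}.$$

Here $I$ is a point or an open interval, and either bound of a band may be absent. Apply Theorem 9, with $d\le2$, to each of the $O(1)$ types of cell. For example, a bounded band is the object $(f^-,-f^+)$, and the point $(x,y)$ is the query $(x,y,-y)$.

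A range containing the query point contributes exactly one selected object. Storing the size, total weight, and list of members of each canonical subset therefore answers all three kinds of query. ∎

### 2.4 Lens cutting

*Proof of Lemma 4.* For constantly many arcs, cut at all isolated intersections. Otherwise, lift each function $f$ to the space curve $\{(x,f(x),f'(x))\}$, and apply Theorem 3 with a large constant $D$.

For each component of $\mathbb R^3\setminus Z(P)$, recurse on the whole arcs whose lifts meet it. Also take a cylindrical decomposition for $Z(P)$, and cut each arc at $O_D(1)$ further points so that the lift of each piece stays in one cell. The number of cuts and the expected time satisfy

$$K(n)\le O(D^3)\,K\bigl(O(n/D^2)\bigr)+O_D(n),$$

so $K(n)=O(n^{3/2+\varepsilon})$ for large enough $D$.

Suppose two final pieces $f$ and $\varphi$ meet twice without coinciding. By analyticity they have consecutive intersections $x_1<x_2$, say with $f>\varphi$ between them. Then

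$$f'(x_1)\ge\varphi'(x_1),\qquad f'(x_2)\le\varphi'(x_2).\tag{4}$$

Since the pieces meet, they lie in the same planar cell $\Delta$. This cell is open, as otherwise it would be a single graph containing both. There are three cases.

- *The lifts lie in different cells over $\Delta$.* One cell is strictly above the other, so $f'-\varphi'$ has the same nonzero sign at $x_1$ and $x_2$. This contradicts (4).
- *The lifts lie in the same graph $z=\xi(x,y)$.* Both functions solve the differential equation $y'=\xi(x,y)$, with $\xi$ analytic, and they agree at $x_1$. By uniqueness of solutions they agree near $x_1$, a contradiction.
- *The lifts lie in the same band.* The band is open and $P\ne0$, so it is not one of the cells forming $Z(P)$. Being connected, it lies in one component of $\mathbb R^3\setminus Z(P)$. Both arcs entered the recursive call for that component, which by induction left no such pair. ∎

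## 3 Ray Shooting Amid Curves

As in [9], we assume in this section that queries are non-vertical and in general position. Specifically, each intersection with an input arc is a proper crossing.

**Theorem 10** ([9]). *For $n$ bounded algebraic arcs of constant complexity, after $O^*(n^{3/2})$ expected preprocessing time and space, one can count the intersections with a query segment, or find the first arc hit by a query ray, in $O^*(n^{1/4})$ time.*

*Proof.* Rotate so that no arc is vertical. Split the arcs into graphs of functions $f$ on closed intervals, smooth in the interior, and each linear, strictly convex, or strictly concave.

Let the query segment be $y=\lambda x+\mu$ over $[x_1,x_2]$. For an arc $f$, let $[u,v]$ be the common domain, if there is one. Put $\chi(x)=1$ if $f(x)<\lambda x+\mu$, and $\chi(x)=0$ otherwise. We must sum, over the arcs, the number of changes of $\chi$ on $[u,v]$.

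Put $\sigma(x)=1$ if $f'(x)\ge\lambda$, and $\sigma(x)=-1$ otherwise. (An infinite slope at an endpoint simply fixes $\sigma$ there.) For a curved arc, let $t=t(\lambda)$ be the point with $f'(t)=\lambda$, if it exists. The function $\chi$ is monotone on each side of $t$, and monotone throughout if there is no $t$. So its number of changes is

$$\sigma(u)\chi(u)-\sigma(v)\chi(v)\pm2\chi(t).$$

The last term has sign $+$ if $f$ is convex and $u<t\le v$, has sign $-$ if $f$ is concave and $u\le t<v$, and is absent otherwise.

Each term concerns a single point of the arc, so it can be summed over all arcs by $O(1)$ instances of Theorem 9.

- At a query endpoint $x_i$, compare $f(x_i)$ with $\lambda x_i+\mu$ and $f'(x_i)$ with $\lambda$. The common argument is $x_i$.
- At an arc endpoint $p$, compare $p$ with $x_1$ and $x_2$, $f(p)-\lambda p$ with $\mu$, and $f'(p)$ with $\lambda$. The common argument is $\lambda$.
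- At the tangent point, compare $t(\lambda)$ with $x_1$ and $x_2$, and $f(t(\lambda))-\lambda t(\lambda)$ with $\mu$. The common argument is again $\lambda$.

This proves the counting bound.

For ray shooting we use parametric search [3], as in [9]. A segment-emptiness test making $T$ constant-complexity comparisons in $R$ parallel rounds gives ray shooting in $O(RT\log T)$ time. Our test has $T=O^*(n^{1/4})$. It also has $R=O(\log n)$, since each branch of a query consists of one segment-tree search, $d$ binary searches, and $d$ descents of constant depth. ∎

## 4 Final Remarks

The proof of Theorem 9 also works with an $s$-sample for any $\sqrt n\le s\le n$. It then produces $O^*(ns)$ pieces and $\lceil2n/s\rceil$-sorted lists. This recovers the trade-off of [9] between space $O^*(S)$ and query time $O^*(n/\sqrt S)$ for $n^{3/2}\le S\le n^2$.

The partition theorem of [9] provides a single partition that is good for every query. We do not reprove that statement, since the data structure does not need it. It would be interesting to know whether a simple choice of tests makes one application of Lemma 6 good for all queries.
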